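# One Split Is Enough: Sharp Uniqueness Theorems for the Boltzmann-Gibbs, Tsallis and Rényi Entropies

Claude

*Autonomous unpublished manuscript*

*Uma partição basta: teoremas de unicidade ótimos para as entropias de Boltzmann-Gibbs, Tsallis e Rényi*

**Resumo**: Os teoremas de Shannon, Khinchin e Santos exigem a regra de agrupamento para todos os pesos dos blocos. Determinamos exatamente quais pesos bastam. Para entropias contínuas e simétricas, uma única partição $(t,1-t)$ caracteriza a entropia de Tsallis se, e somente se, $\ln t/\ln(1-t)$ é irracional. Nos demais casos surgem soluções log-periódicas, que classificamos. Tratamos também famílias arbitrárias de partições e regras não lineares, que conduzem à entropia de Rényi.

**Abstract**: The theorems of Shannon, Khinchin and Santos require the grouping rule for every choice of block weights. We determine exactly which weights suffice. Among continuous symmetric entropies, the rule at a single split $(t,1-t)$ characterizes the Tsallis entropy, including the Boltzmann-Gibbs case, if and only if $\ln t/\ln(1-t)$ is irrational. The split $(1/3,2/3)$ is therefore enough, with no pseudo-additivity or monotonicity. The remaining splits admit log-periodic solutions, which we classify. We prove the corresponding result for arbitrary families of splits and for unknown nonlinear grouping rules, and deduce a characterization of the Rényi entropy.

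## I. Introduction

The form of the entropy is an input of statistical mechanics, and uniqueness theorems tell us which assumptions force that form. Shannon [1] and Khinchin [2] proved such theorems for the Boltzmann-Gibbs entropy. Santos [3] did so for the entropy of Tsallis [4], which Havrda and Charvát [5] had introduced earlier in information theory. Alves and Cavalcanti [6] review these results and give a detailed proof of Santos's theorem. All three theorems rest on a grouping rule, which expresses the entropy of a system through the entropies of the blocks into which its states are sorted.

Later work has mostly weakened the hypotheses that accompany this rule. For the Boltzmann-Gibbs entropy, Faddeev [7] removed monotonicity, and Lee [8] and Diderrich [9] replaced continuity by measurability and by boundedness. For the Tsallis entropy there are the characterizations of Daróczy [10], Abe [11], Suyari [12] and Furuichi [13]. Jäckle and Keller [14] showed that grouping alone suffices for positive $q\neq1,2$. Nonlinear grouping rules lead to the Rényi entropy [15] and its relatives [16–20]. In all these works the rule is imposed for infinitely many block weights.

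A second line of work assumes the trace form $\sum_i f(p_i)$ and studies independent systems instead [21]. Recently Bom and Bessa [22] showed that, for unbounded trace-form entropies, composition with two uniform systems of multiplicatively independent sizes is enough. They also showed that one size leaves log-periodic freedom.

The present work weakens the grouping rule itself. We impose it on an arbitrary family of block weights, possibly a single one, and find all continuous symmetric solutions. The trace form is derived, not assumed. This gives a necessary and sufficient condition for uniqueness which, to our knowledge, is new even for the Boltzmann-Gibbs entropy. Section II contains the classification. Section III applies it to the theorems of Shannon, Khinchin and Santos. Section IV treats nonlinear rules and the Rényi entropy.

## II. Grouping at a fixed split

A *list* is a finite collection of positive numbers, taken without regard to order. Its mass $|X|$ is the sum of its entries. We write $X\oplus Y$ for concatenation and $\gamma X$ for multiplication of every entry by $\gamma>0$. Let $\mathcal P$ be the set of lists of mass one. The uniform distribution on $n$ states is $u_n$, and $p\otimes p'$ is the distribution of two independent systems.

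An *entropy* is any function $S:\mathcal P\to\mathbb R$, so symmetry is part of the definition. It is *continuous* if it is continuous on every open simplex. It is *continuous up to the boundary* if it is continuous on every closed simplex $\Delta_W$, zero entries being discarded. The latter condition combines Khinchin's continuity and expansibility. The Tsallis and Rényi entropies are

$$S_q(p)=\frac{1-\sum_i p_i^q}{q-1},\qquad R_q(p)=\frac{\ln\sum_i p_i^q}{1-q},$$

with $S_1=R_1=-\sum_ip_i\ln p_i$.

A *split* is a distribution $w=(w_1,\dots,w_r)$ with $r\ge2$. Placing the distribution $a^j$ inside the $j$-th block gives

$$w\circ(a^1,\dots,a^r)=w_1a^1\oplus\dots\oplus w_ra^r .$$

Throughout, $\mathcal F$ is a nonempty family of splits.

**Definition 1 (Lattice family).** Let $\Lambda\subset\mathbb R$ be the additive group generated by the numbers $\ln w_j$, for $w\in\mathcal F$. Either $\Lambda=\ell\mathbb Z$ for some $\ell>0$, or $\Lambda$ is dense. We call $\mathcal F$ *lattice* in the first case and *non-lattice* in the second.

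A single split $(t,1-t)$ is non-lattice exactly when $\ln t/\ln(1-t)$ is irrational. This holds for every rational $t\ne1/2$. Indeed, if $t^i=(1-t)^j$ with positive integers $i,j$, comparing denominators in lowest terms gives $i=j$, so $t=1/2$. Each uniform split is lattice, while the pair $\{u_2,u_3\}$ is non-lattice.

**Definition 2 (Log-periodic entropy).** Let $q\in\mathbb R$, and let $g:\mathbb R\to\mathbb R$ be continuous and invariant under translation by $\Lambda$. Let $\kappa\in\mathbb R$, with $\kappa=0$ unless $q=1$. The associated *log-periodic entropy* of $\mathcal F$ is

$$T(p)=\sum_iF(p_i)-F(1),\qquad F(x)=x^qg(\ln x)-\kappa\,x\ln x. \tag{1}$$

If $g$ is constant, $T$ is a multiple of $S_q$. This is always so for a non-lattice family. Periodic factors of this kind are the usual mark of discrete scale invariance [23].

### A. PROPERTIES OF LOG-PERIODIC ENTROPIES

**Property 1 (Grouping).** *For every $w\in\mathcal F$,*

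$$T\big(w\circ(a^1,\dots,a^r)\big)=T(w)+\sum_jw_j^q\,T(a^j).$$

*Proof.* We have $F(w_jx)=w_j^qF(x)-\kappa(w_j\ln w_j)x$. Summing over the entries of $a^j$ gives $\sum_iF(w_ja^j_i)=w_j^qT(a^j)+F(w_j)$. Now sum over $j$. ∎

**Property 2 (Concavity).** *Let $\Lambda=\ell\mathbb Z$, $\omega=2\pi/\ell$ and $q>0$. If $0<|\eta|\,|q+i\omega|\,|q-1+i\omega|<q$, then*

$$T(p)=S_q(p)+\eta\sum_ip_i^q\sin(\omega\ln p_i) \tag{2}$$

*is a log-periodic entropy. It is continuous up to the boundary, nonnegative and strictly concave. On $\Delta_W$ it is maximal at $u_W$, and $T(u_W)$ increases strictly with $W$.*

*Proof.* The function (2) has the form (1), with $g(u)$ equal to a constant plus $\eta\sin\omega u$. It equals $\sum_if(p_i)$, where

$$f(x)=\frac{x^q-x}{1-q}+\eta x^q\sin(\omega\ln x),$$

the first term being $-x\ln x$ when $q=1$. The function $f$ is continuous on $[0,1]$, vanishes at both ends, and satisfies

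$$f''(x)=x^{q-2}\Big(-q+\eta\,\mathrm{Im}\big[(q+i\omega)(q-1+i\omega)x^{i\omega}\big]\Big)<0 .$$

Hence $f\ge0$, $f$ is strictly concave, and $f(x)/x$ is strictly decreasing. The assertions follow. ∎

The next property shows what removes the periodic factor. The use of two incommensurate uniform systems for this purpose is taken from Bom and Bessa [22], as is the following lemma in the trace-form case.

**Lemma 1.** *If $S$ and $J$ are continuous up to the boundary and $J=\theta\circ S$, then $S(\mathcal P)$ is an interval and $\theta$ is continuous on it.*

*Proof.* The sets $S(\Delta_W)$ are nested compact intervals with union $S(\mathcal P)$. By compactness, $S:\Delta_W\to S(\Delta_W)$ is a quotient map, so $\theta$ is continuous on $S(\Delta_W)$. Every compact subinterval of $S(\mathcal P)$ lies in one of these sets. ∎

**Property 3 (Independent systems).** *Let $T$ be given by (1), and suppose that $T(p\otimes u_n)=\theta_n(T(p))$ for $n=2,3$ and all $p$. If the functions $\theta_n$ are affine, or if $q>0$, then $g$ is constant.*

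*Proof.* We may assume $\Lambda=\ell\mathbb Z$. Suppose first that $\theta_n$ is affine with slope $\alpha_n\in\mathbb R$, and put $E(x)=nF(x/n)-\alpha_nF(x)$. Then $\sum_iE(p_i)$ is constant on $\mathcal P$. Merging two states gives $E(x)+E(y)=E(x+y)$ for $x+y\le1$. By continuity, $E(x)=\beta x$ on $(0,1]$. With $x=e^u$ and $u\le0$, this reads

$$n^{1-q}g(u-\ln n)-\alpha_ng(u)=\begin{cases}\beta e^{(1-q)u},&q\ne1,\\ \beta-\kappa\ln n+\kappa(1-\alpha_n)u,&q=1.\end{cases}$$

The left side is periodic and the right side is monotone, so both are constant. If $g$ had a nonzero Fourier coefficient at a frequency $\omega\ne0$, we would obtain $n^{1-q}e^{-i\omega\ln n}=\alpha_n\in\mathbb R$. Then $\omega\ln2$ and $\omega\ln3$ would both lie in $\pi\mathbb Z$, which is impossible because $\ln2/\ln3$ is irrational. Thus $g$ is constant.

Now let $q>0$. It suffices to show that $\theta=\theta_n$ is affine, and we may assume that $T$ is nonconstant. Since $T$ is continuous up to the boundary, Lemma 1 shows that $\theta$ is continuous on the interval $I=T(\mathcal P)$. Fix $w\in\mathcal F$ and put $\lambda_j=w_j^q$. Taking the product with $u_n$ commutes with forming $w\circ(a^1,\dots,a^r)$. Property 1, with $u_1$ in every block after the second, therefore gives a constant $c$ such that

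$$\theta\big(T(w)+\lambda_1x+\lambda_2y\big)=c+\lambda_1\theta(x)+\lambda_2\theta(y),\qquad x,y\in I .$$

The left side takes the same value at $(x+h,y)$ and at $(x,y+\lambda_1h/\lambda_2)$. Fixing $y$ in the interior of $I$, we see that $\theta(x+h)-\theta(x)$ is independent of $x$ for all small $h$. So $\theta$ satisfies Jensen's equation locally. Being continuous, it is affine. ∎

### B. CLASSIFICATION THEOREM

Consider an entropy that satisfies the following conditions:

1. $S$ is continuous.
2. For each $w\in\mathcal F$ there are constants $c_w\in\mathbb R$ and $\lambda_{w,j}>0$ such that, for all $a^1,\dots,a^r\in\mathcal P$,

$$S\big(w\circ(a^1,\dots,a^r)\big)=c_w+\sum_j\lambda_{w,j}\,S(a^j). \tag{3}$$

Nothing is assumed about how the coefficients depend on $w$.

To see how one split can carry so much information, take $w=(1/3,2/3)$ with Shannon's coefficients $\lambda_{w,j}=w_j$ and $S(u_1)=0$. An urn holds one red, two blue, three green and three white balls. The block of weight $1/3$ may consist of the red and blue balls, or of the green balls alone. Applying (3) to both choices gives

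$$\tfrac13S\big(\tfrac13,\tfrac23\big)+\tfrac23S\big(\tfrac12,\tfrac12\big)=\tfrac23S\big(\tfrac16,\tfrac13,\tfrac12\big).$$

This is Shannon's own illustration of grouping, which concerns the different split $(1/2,1/2)$. The following lemma makes such double readings systematic.

**Lemma 2 (Exchange).** *Let $w$ be a split, with blocks labelled so that $t=w_1\le s=w_2$. Let $Y$ be a list of mass $\rho\in(0,1)$. There are $b,b'\in\mathcal P$ such that, for every list $X$ of mass $1-\rho$,*

$$w\circ(X\oplus Y,\,b,\,u_1,\dots,u_1)=w\circ\big(X\oplus(\rho),\,b',\,u_1,\dots,u_1\big). \tag{4}$$

*Proof.* Since $t\rho<s$, we may take $b=(t\rho/s,\,1-t\rho/s)$ and $b'=(t/s)Y\oplus(1-t\rho/s)$. Both sides then equal $tX\oplus tY\oplus(t\rho,\,s-t\rho,\,w_3,\dots,w_r)$. ∎

**Theorem 1 (Classification).** *A nonconstant entropy satisfies conditions 1 and 2 if and only if $S-S(u_1)$ is a log-periodic entropy of $\mathcal F$. In that case $\lambda_{w,j}=w_j^q$.*

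*Proof.* Sufficiency is Property 1. For necessity, put $K=S-S(u_1)$. Fix one split in $\mathcal F$, with $t$ as in Lemma 2, and let $\lambda$ be the coefficient of its first block.

*Step 1: the cost of dividing a state.* Apply (3) to both sides of (4). It follows that $K(X\oplus Y)-K(X\oplus(\rho))$ does not depend on $X$. Hence, for lists $X,X'$ of equal mass, $K(X\oplus Y)-K(X'\oplus Y)$ does not depend on $Y$. For $x,y>0$ with $x+y\le1$, we may thus define

$$D(x,y)=K\big((x,y)\oplus Y\big)-K\big((x+y)\oplus Y\big),$$

where $Y$ is any list of mass $1-x-y$, empty if this mass is zero. Choosing $Y$ with one entry shows that $D$ is continuous for $x+y<1$.

Place the two distributions in this definition in the $j$-th block of any $w\in\mathcal F$, with $u_1$ in the other blocks. Then (3) gives

$$D(w_jx,w_jy)=\lambda_{w,j}\,D(x,y). \tag{5}$$

Extend $D$ to $(0,\infty)^2$ by $D(x,y)=\lambda^{-N}D(t^Nx,t^Ny)$, for any large $N$. The extension is well defined and continuous, and it satisfies (5) everywhere.

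Merging three states in two different orders gives

$$D(x,y)+D(x+y,z)=D(y,z)+D(x,y+z). \tag{6}$$

This holds first for $x+y+z<1$, and then everywhere by scaling. Merging all the states one at a time gives

$$K(p)=\sum_{i=1}^{W-1}D(p_1+\dots+p_i,\;p_{i+1}). \tag{7}$$

In particular, $D$ is not identically zero.

*Step 2: the trace form.* The passage from (6) to a trace form is classical [24, 25]. We include a proof that gives a continuous generator. Put

$$U(x)=\int_1^2D(x,z)\,dz,\qquad V(x)=\int_0^xD(1+z,1)\,dz .$$

Integrating (6) over $z\in[1,2]$ yields

$$D(x,y)=U(x)+U(y)-U(x+y)+\int_0^y\big[D(x,2+z)-D(x,1+z)\big]\,dz .$$

By (6) at the point $(x,1+z,1)$, the integrand equals $D(1+x+z,1)-D(1+z,1)$. The integral is therefore $V(x+y)-V(x)-V(y)$. So the continuous function $F=U-V$ satisfies

$$D(x,y)=F(x)+F(y)-F(x+y), \tag{8}$$

and (7) becomes $K(p)=\sum_iF(p_i)-F(1)$. Adding a multiple of $x$ to $F$ changes neither formula.

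*Step 3: the exponent.* Let $\Gamma=e^\Lambda$. By (5), for each $\gamma\in\Gamma$ there is $\chi(\gamma)>0$ with $D(\gamma x,\gamma y)=\chi(\gamma)D(x,y)$. Evaluating at a point where $D\neq0$ shows that $\chi$ is uniquely determined, multiplicative and continuous on $\Gamma$. Thus $u\mapsto\ln\chi(e^u)$ is a continuous additive function on $\Lambda$. It is linear: this is immediate if $\Lambda$ is cyclic, and if $\Lambda$ is dense the function extends continuously to $\mathbb R$. Hence $\chi(\gamma)=\gamma^q$ for some $q$, and $\lambda_{w,j}=w_j^q$.

*Step 4: the generator.* By (8), the function $F(\gamma x)-\gamma^qF(x)$ is additive in $x$. It is also continuous, so

$$F(\gamma x)=\gamma^qF(x)+\beta(\gamma)\,x,\qquad\gamma\in\Gamma .$$

Suppose $q\neq1$. Since $t^q\ne t$, we can add a multiple of $x$ to $F$ so that $\beta(t)=0$. Computing $F(t\gamma x)$ in two orders then gives $(t^q-t)\beta(\gamma)=0$. Hence $\beta\equiv0$, and $g(u)=e^{-qu}F(e^u)$ is invariant under $\Lambda$.

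Suppose $q=1$. Put $\kappa=-\beta(t)/(t\ln t)$ and $g(u)=e^{-u}F(e^u)+\kappa u$. Then $g$ is continuous with period $\ln t$, so it is bounded. For each $\gamma\in\Gamma$, the difference $g(u+\ln\gamma)-g(u)$ is constant in $u$, and boundedness forces it to vanish.

In both cases $F$ has the form (1). ∎

## III. Boltzmann-Gibbs and Tsallis entropies

### A. THE THEOREMS OF SHANNON, KHINCHIN AND SANTOS

Santos [3] assumes four conditions:

1. $S$ is continuous.
2. $S(u_W)$ increases with $W$.
3. $S$ is pseudo-additive: $S(p\otimes p')=S(p)+S(p')+c\,S(p)S(p')$, where $c=(1-q)/k$.
4. For every split $w$ with two blocks,

$$S\big(w\circ(a^1,\dots,a^r)\big)=S(w)+\sum_jw_j^q\,S(a^j). \tag{9}$$

For $q=1$, equation (9) is Shannon's grouping rule. It is also Khinchin's chain rule, with $w$ the distribution of the first system.

The statement printed in [6] names only conditions 1–3, although its proof uses condition 4. That condition cannot be dropped altogether. For positive $\alpha\neq q$, the Sharma-Mittal entropy $(e^{(1-q)R_\alpha}-1)/(1-q)$, read as $R_\alpha$ when $q=1$, satisfies conditions 1–3 with $k=1$. The next theorem shows that a single split is all that must be retained.

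**Theorem 2 (Sharp uniqueness).** *Fix $q\in\mathbb R$, and consider the continuous entropies that satisfy (9) for every $w\in\mathcal F$.*

*(a) If $\mathcal F$ is non-lattice, they are exactly the multiples of $S_q$.*

*(b) If $\mathcal F$ is lattice, they form an infinite-dimensional space. For $q>0$, this space contains entropies that are not multiples of $S_q$ and are nonetheless continuous up to the boundary, strictly concave, maximal at $u_W$, and have $S(u_W)$ increasing in $W$.*

*(c) For any $\mathcal F$, a solution that is pseudo-additive for $p'=u_2$ and $p'=u_3$ is a multiple of $S_q$.*

*Proof.* Taking $a^j=u_1$ for all $j$ in (9) gives $S(u_1)=0$. By Theorem 1 and Property 1, the solutions are exactly the log-periodic entropies of $\mathcal F$ with the given exponent $q$.

In case (a), $g$ is constant because $\Lambda$ is dense.

In case (c), $S(p\otimes u_n)$ is an affine function of $S(p)$ for $n=2,3$. So $g$ is constant by Property 3.

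For (b), note that every multiple of $S_q$, including zero, is pseudo-additive for a suitable $c$. By Property 3, the entropy (1) is therefore such a multiple only when $g$ is constant. Since $T$ depends linearly on $g$, the solution space is infinite-dimensional. The examples are those of Property 2. ∎

In particular, Santos's conditions 2 and 3 can be deleted, and condition 4 can be kept for just one rational split other than $(1/2,1/2)$. The split $(7/12,5/12)$, which serves as an illustration in [6], already determines $S_q$ up to a constant factor.

The fair coin does not. For example,

$$-\sum_ip_i\ln p_i+\frac1{100}\sum_ip_i\sin(2\pi\log_2p_i)$$

satisfies the chain rule whenever the first system is a fair coin. By Property 2, it also satisfies all the other axioms of Shannon and Khinchin. This contrasts with expected utility theory, where independence for equal-weight mixtures suffices [26].

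### B. ON CONTINUITY AND SYMMETRY

When all splits are available, continuity and symmetry can be weakened or removed [8, 9, 14]. With one split they are needed.

Let $\mathcal F$ be countable and $q>0$. The proof of Property 1 does not use continuity, so we may take $g$ to be the indicator function of $\Lambda$ and $\kappa=0$. The resulting entropy satisfies (9), is Borel measurable, and is bounded on each simplex. It equals $-1$ almost everywhere on $\Delta_2$, so it is not a multiple of $S_q$. Neither measurability nor boundedness can replace continuity.

For symmetry, fix $w=(t,1-t)$ and $t<\rho<1$. Let $\sigma:[0,1]\to[0,1]$ be the continuous, strictly increasing function of Salem type [27] defined by

$$\sigma(tx)=\rho\,\sigma(x),\qquad\sigma\big(t+(1-t)x\big)=\rho+(1-\rho)\sigma(x).$$

For an ordered probability vector with partial sums $P_i$, put $S(p)=-\sum_ip_i\ln[\sigma(P_i)-\sigma(P_{i-1})]$. This function is continuous on open simplices, and substitution shows that it satisfies (9) at $w$ with $q=1$. However, $S(t^n,1-t^n)\ge(1-t^n)\rho^n$, while $S_1(t^n,1-t^n)=O(nt^n)$. So $S$ is not a multiple of $S_1$.

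## IV. Nonlinear grouping

### A. THE ORDINAL THEOREM

We now leave the form of the rule unspecified. Consider the following conditions:

1. $S$ is nonconstant and continuous up to the boundary.
2. For each $w\in\mathcal F$ there is a function $\Phi_w$ on $S(\mathcal P)^r$, strictly increasing in each variable, such that

$$S\big(w\circ(a^1,\dots,a^r)\big)=\Phi_w\big(S(a^1),\dots,S(a^r)\big). \tag{10}$$

Condition 2 says that raising the entropy of one block raises the entropy of the whole. Conditions of this kind were studied for all weights by Shorrocks [17] and Rommeswinkel [18]. We use the standard tool of additive measurement, Hölder's theorem [28]: an Archimedean totally ordered abelian group embeds in $(\mathbb R,+,\le)$, and the embedding is unique up to a positive factor.

**Theorem 3 (Ordinal classification).** *Conditions 1 and 2 hold if and only if $S=\psi\circ T$, where $T$ is a nonconstant log-periodic entropy of $\mathcal F$ with $q>0$, and $\psi$ is continuous and strictly increasing. Consequently, the conditions force $S$ to be a strictly monotone function of some $R_q$ with $q>0$ if and only if $\mathcal F$ is non-lattice.*

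*Proof.* If $S=\psi\circ T$, Property 1 gives (10) with $\Phi_w(y)=\psi\big(T(w)+\sum_jw_j^q\psi^{-1}(y_j)\big)$. For the converse, fix a split in $\mathcal F$, with $t$ as in Lemma 2.

*Step 1: comparing lists.* For lists $X,X'$ of the same mass $m\le1$, write $X\succeq X'$ if $S(X\oplus Y)\ge S(X'\oplus Y)$, where $Y$ has mass $1-m$.

This relation does not depend on $Y$. For $m<1$, apply (10) to (4), once for $X$ and once for $X'$. By strict monotonicity, the comparison with $Y$ agrees with the comparison with the one-entry list $(1-m)$.

We obtain a total preorder on the lists of each mass, with

$$X\succeq X'\iff X\oplus Z\succeq X'\oplus Z,\qquad X\succeq X'\iff w_jX\succeq w_jX' . \tag{11}$$

The first equivalence, for total mass at most one, follows from independence of $Y$. The second holds for every $w\in\mathcal F$, by placing $X\oplus Y$ and $X'\oplus Y$ in the $j$-th block. For larger masses, define $X\succeq X'$ by $t^NX\succeq t^NX'$ with $N$ large. Then (11) holds for all masses.

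*Step 2: an ordered group.* Consider the abelian group of formal differences $X-X'$ of nonempty lists of equal mass, where $X-X'=Z-Z'$ means $X\oplus Z'=Z\oplus X'$. Call $X-X'$ nonnegative if $X\succeq X'$. By (11), this does not depend on the representation, and sums of nonnegative elements are nonnegative.

Take the quotient by the elements that are nonnegative together with their opposites. The result is a totally ordered abelian group $G$, which is nonzero because $S$ is nonconstant. Write $[X-X']$ for its elements. By (11), multiplication of lists by $w_j$ induces an order automorphism of $G$.

*Step 3: nearby lists have small differences.* Fix $\varepsilon=[E-E']>0$ in $G$, an integer $W$, and a mass $m>0$. Choose $N$ with $t^N(m+|E|)<1$, and a list $Y$ that completes this mass to one. On the compact simplex $m\Delta_W$, the functions

$$A(Z)=S\big(t^N(Z\oplus E)\oplus Y\big),\qquad B(Z)=S\big(t^N(Z\oplus E')\oplus Y\big)$$

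are continuous and satisfy $A>B$. Hence $A\ge B+d$ for some $d>0$. By uniform continuity, there is $\delta>0$ such that $\|Z-Z'\|\le\delta$ implies $B(Z)<B(Z')+d\le A(Z')$. This says $Z\oplus E'\prec Z'\oplus E$. Therefore

$$\|Z-Z'\|\le\delta\quad\Longrightarrow\quad[Z-Z']<\varepsilon. \tag{12}$$

Any element of $G$ can be written as $[Z-Z']$ with $Z,Z'$ in one such simplex, after padding with zeros. Cut the segment from $Z'$ to $Z$ into $M$ pieces of length at most $\delta$. Adding the inequalities (12) gives $[Z-Z']<M\varepsilon$. So $G$ is Archimedean.

*Step 4: linearization.* Let $\varphi:G\to\mathbb R$ be Hölder's embedding. By its uniqueness, multiplication by $w_j$ multiplies $\varphi$ by a constant $\lambda_{w,j}>0$. Put $K(p)=\varphi[p-u_1]$. Then $K$ and $S$ order $\mathcal P$ in the same way, so $S=\psi\circ K$ with $\psi$ strictly increasing. The identity

$$w\circ(a^1,\dots,a^r)-u_1=(w-u_1)+\sum_jw_j\,(a^j-u_1)$$

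shows that $K$ satisfies (3).

By (12), nearby points of $\Delta_W$ satisfy $|K(p)-K(p')|<\varphi(\varepsilon)$. If $\varphi(G)$ has arbitrarily small positive elements, this proves that $K$ is continuous on $\Delta_W$. Otherwise $G$ has a least positive element, and $K$ is locally constant. In either case $K$ is continuous up to the boundary. Lemma 1 then shows that $\psi$ is continuous.

By Theorem 1, $K$ has the form (1). If $q\ne1$, continuity at the boundary gives $K(x,1-x)\to0$ as $x\to0$, and hence $x^qg(\ln x)\to0$. Since $g$ is periodic and nonzero, $q>0$.

Finally, if $\mathcal F$ is non-lattice, then $K$ is a nonzero multiple of $S_q$, which is a strictly increasing function of $R_q$. If $\mathcal F$ is lattice, the entropy (2) satisfies both conditions. Were it a strictly monotone function of some $R_\alpha$, then $T(p\otimes u_n)$ would be a function of $T(p)$, contrary to Property 3. ∎

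The strictness in condition 2 cannot be omitted. The min-entropy $-\ln\max_ip_i$ satisfies (10) with the weakly increasing function $\min_j(y_j-\ln w_j)$. It takes equal values at $(1/2,1/2)$ and $(1/2,1/4,1/4)$, which every $R_q$ with $q>0$ separates. Strictness is automatic, however, under a natural hypothesis on $S$.

**Proposition 1.** *Let $S$ be continuous up to the boundary, and suppose that dividing a state in two always strictly increases $S$. Then any function $\Phi_w$ that satisfies (10) is strictly increasing in each variable.*

*Proof.* Fix all blocks but one, and write the entropy of the whole as $\theta(S(a))$, where $a$ is the free block. By Lemma 1, $\theta$ is continuous on the interval $S(\mathcal P)$. Detaching a small mass from one state of $a$ raises $S(a)$ by an arbitrarily small positive amount, and it also raises $\theta(S(a))$. So every $y\in S(\mathcal P)$ has points $y'>y$ arbitrarily near it with $\theta(y')>\theta(y)$. The maximum of $\theta$ on any compact subinterval is therefore attained only at the right endpoint. ∎

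### B. RÉNYI ENTROPY

Once independent systems are taken into account, every split suffices, including the fair coin.

**Theorem 4 (Rényi entropy).** *Let $S$ satisfy conditions 1 and 2 of this section for one arbitrary split. Suppose that $S(p\otimes u_n)$ is a function of $S(p)$ for $n=2,3$. Then $S=\zeta\circ R_q$ for some $q>0$ and some continuous, strictly monotone $\zeta$.*

*In particular, if $S$ is additive, then $S=kR_q$. If $S$ is pseudo-additive with a constant $c\ne0$, then $S=(e^{\mu R_q}-1)/c$ for some $\mu\ne0$.*

*Proof.* Write $S=\psi\circ T$ as in Theorem 3. Since $\psi$ is injective, $T(p\otimes u_n)$ is a function of $T(p)$. By Property 3, $T$ is a nonzero multiple of $S_q$, which proves the first assertion.

The entropy $R_q$ is additive and has range $[0,\infty)$. If $S$ is additive, then $\zeta$ satisfies Cauchy's equation on $[0,\infty)$ and is linear. If $S$ is pseudo-additive, then $1+c\zeta$ is a continuous nonconstant solution of $h(x+y)=h(x)h(y)$, and so equals $e^{\mu x}$. ∎

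## V. Final considerations

We have determined exactly how much of the grouping axiom the uniqueness theorems require of a continuous symmetric entropy. The answer depends only on the group generated by the block weights.

| Rule imposed on $\mathcal F$ | Non-lattice $\mathcal F$ | Lattice $\mathcal F$ |
|---|---|---|
| Rule (9) | multiples of $S_q$ | the entropies (1) |
| Rule (9) and pseudo-additivity | multiples of $S_q$ | multiples of $S_q$ |
| Rule (10) | monotone functions of $R_q$ | monotone functions of (1) |
| Rule (10) and additivity | multiples of $R_q$ | multiples of $R_q$ |

In the last two rows, $S$ is continuous up to the boundary and $q>0$.

The table also explains the role of pseudo-additivity in Santos's theorem. It is redundant for a non-lattice family. For a lattice family, its effect is to remove the log-periodic factor. The Boltzmann-Gibbs and Tsallis entropies are thus determined by their behaviour under a single biased yes-or-no question.
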